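\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{hypothesis}[theorem]{\bf Hypothesis}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\al}{\alpha}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Commuting probability]{Commuting open subgroups and the commuting probability of Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For closed subgroups $H,K$ of a profinite group $G$, let $\pr(H,K)$ be the probability that random elements of $H$ and $K$ commute. Detomi, Guralnick, Morigi and Shumyatsky proved that $G$ is virtually pro-$p$-soluble if $p$ is odd and this probability is positive for a Sylow $2$-subgroup and a Sylow $p$-subgroup. We obtain a characterization valid for all pairs of distinct primes: $G$ has a Sylow $p$-subgroup $P$ and a Sylow $q$-subgroup $Q$ with $\pr(P,Q)>0$ if and only if an open subgroup of $G$ has a pronilpotent Hall $\{p,q\}$-subgroup (Theorem \ref{main1}). Moreover, if $\pr(P,Q)\ge\ep$, then $P$ and $Q$ contain commuting subgroups whose indices have product at most $\ep^{-c}$. Here $c=O(\log\log(1/\ep)\,\log\log\log(1/\ep))$ as $\ep\to0$, independently of $G$, $p$ and $q$, and $c=3$ if $P$ or $Q$ is abelian (Theorem \ref{main2}). For groups with a finite group $A$ of coprime automorphisms we sharpen the known conclusion (Theorem \ref{main3}) and determine the primes $p$ for which the Sylow $2$- and $p$-subgroups of $C_G(A)$ alone suffice (Theorem \ref{main4}).
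\end{abstract}
\maketitle

\section{Introduction}

Let $H$ and $K$ be subgroups of a profinite group $G$ (subgroups are always assumed closed). The commuting pairs form a closed subset of $H\times K$, whose normalized Haar measure is denoted by $\pr(H,K)$. Detomi, Morigi and Shumyatsky \cite{MZ} showed that $G$ is virtually prosoluble if a Sylow $2$-subgroup has positive commuting probability with a Sylow $3$-subgroup and with a Sylow $5$-subgroup. This was recently extended by Detomi, Guralnick, Morigi and Shumyatsky \cite[Theorem 1.1]{DGMS}.\medskip

\noindent{\bf Theorem A.} {\it Let $p$ be an odd prime. If $\pr(L,P)>0$ for a Sylow $2$-subgroup $L$ and a Sylow $p$-subgroup $P$ of a profinite group $G$, then $G$ is virtually pro-$p$-soluble.}
\medskip

Here ``virtually'' means that some open subgroup has the stated property. The converse of Theorem A is false, and the theorem does not cover two odd primes. Our first result gives a necessary and sufficient condition for every pair of primes.

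\begin{theorem}\label{main1}
Let $G$ be a profinite group and let $p,q$ be distinct primes.
\begin{enumerate}[\rm(i)]
\item A Sylow $p$-subgroup $P$ and a Sylow $q$-subgroup $Q$ of $G$ satisfy $\pr(P,Q)>0$ if and only if $[P\cap N,Q\cap N]=1$ for some open normal subgroup $N$ of $G$.
\item Such a pair $P,Q$ exists if and only if some open subgroup of $G$ has a pronilpotent Hall $\{p,q\}$-subgroup.
\end{enumerate}
\end{theorem}

Part (i) in fact holds for any two subgroups $H,K$ of $G$ (Proposition \ref{open}). The case $H=K=G$ is a theorem of L\'evai and Pyber \cite{LP}, and the case $K=G$ follows from the work of Azevedo and Shumyatsky \cite{AS}. When $q=2$ we get the following stronger form of Theorem A.

\begin{corollary}\label{cor1}
Under the hypotheses of Theorem A, the group $G$ has an open normal subgroup $N$ such that $N$ has a pronilpotent Hall $\{2,p\}$-subgroup and $N/O_{p'}(N)$ is a prosoluble group of odd order.
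\end{corollary}

For two odd primes no conclusion about solubility is possible (Example \ref{odd}).

Theorem \ref{main1} says nothing about finite groups, so one would like a uniform version. It was observed in \cite{MZ} that the groups $\PSL(2,r)$ with $r\equiv\pm3\pmod 8$, whose Sylow $2$-subgroups have order $4$, are an obstacle to quantitative results. Indeed, they show that $|G:N|$ cannot be bounded in terms of $\pr(P,Q)$. Nevertheless the indices of commuting subgroups of $P$ and $Q$ can be bounded, and almost polynomially. All logarithms in this paper are to base $2$.

\begin{theorem}\label{main2}
Let $0<\ep\le1/2$ and $k=4+\lceil\log\log(1/\ep)\rceil$. Let $H$ and $K$ be pronilpotent subgroups of coprime orders of a profinite group, and assume that $\pr(H,K)\ge\ep$. Then there are open subgroups $H_0\le H$ and $K_0\le K$ such that $[H_0,K_0]=1$ and
\[|H:H_0|\,|K:K_0|\le\ep^{-8k\log(8k)}.\]
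If $H$ or $K$ is abelian, the bound can be replaced by $\ep^{-3}$.
\end{theorem}

Neither subgroup is assumed to normalize the other. The closest earlier result is in \cite[Section 2]{DLMS}: if a $p$-subgroup $P$ and a $q$-subgroup $Q$ of a finite group satisfy $\pr(P,Q)\ge\ep$, and $p>(2/\ep)^{6/\ep}$, then $P$ centralizes a subgroup of index at most $\lfloor2/\ep\rfloor!$ in $Q$.

In the other direction, any commuting open subgroups $H_0\le H$ and $K_0\le K$ satisfy
\begin{equation}\label{trivial}
|H:H_0|\,|K:K_0|\ge\pr(H,K)^{-1}.
\end{equation}
Thus Theorem \ref{main2} is optimal apart from the exponent, and Example \ref{lower} shows that the exponent has to exceed $1.7$. We have not been able to decide whether it can be taken to be an absolute constant when both subgroups are nonabelian.

We now turn to automorphisms. A finite group $A$ of continuous automorphisms of $G$ is called coprime if $|A|$ is prime to the order of every finite continuous image of $G$. By \cite[Theorem 1.3]{DGMS}, the conclusion of Theorem A survives if $L$ is only a Sylow $2$-subgroup of $C_G(A)$ and $P$ is an $A$-invariant Sylow $p$-subgroup of $G$. More is true.

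\begin{theorem}\label{main3}
Let $A$ be a finite group of coprime automorphisms of a profinite group $G$ and let $p$ be an odd prime. Assume that $\pr(L,P)>0$ for a Sylow $2$-subgroup $L$ of $C_G(A)$ and a Sylow $p$-subgroup $P$ of $G$. Then $G$ has an $A$-invariant open normal pro-$p$-soluble subgroup $N$ such that $L\cap N$ centralizes $P\cap N$ and the image of $C_N(A)$ in $N/O_{p'}(N)$ has odd order.
\end{theorem}

Can $P$ also be taken inside $C_G(A)$? An example in \cite{DGMS} shows that it cannot when $p=11$. On the other hand, \cite[Theorem 1.2]{DGMS} states that $G$ is virtually prosoluble if this weaker hypothesis holds for $p=3$ and $p=5$ simultaneously. Our last theorem answers the question for every $p$. Call an odd prime $p$ \emph{admissible} if $p-1$ has no prime divisor greater than $3$ and the order of $2$ modulo $p$ is not of the form $3^j$ or $4\cdot3^j$ with $j\ge1$. For instance, $3$, $5$, $17$ and $19$ are admissible, while $7$, $11$ and $13$ are not.

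\begin{theorem}\label{main4}
For an odd prime $p$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Whenever $A$ is a finite group of coprime automorphisms of a profinite group $G$, and $C_G(A)$ has a Sylow $2$-subgroup $L$ and a Sylow $p$-subgroup $P$ with $\pr(L,P)>0$, the group $G$ is virtually pro-$p$-soluble.
\item The prime $p$ is admissible.
\end{enumerate}
\end{theorem}

Since every nonabelian finite simple group has order divisible by $3$ or $5$, this contains \cite[Theorem 1.2]{DGMS}.

The proofs of Theorems \ref{main1} and \ref{main2} are elementary. The other results rely on the classification of finite simple groups, through the facts quoted in Section \ref{simple}.

\section{Preliminaries}

We write $\mu_H$ for the normalized Haar measure of a profinite group $H$. It is inner regular, and a subgroup of positive measure is open. The next lemma collects facts from \cite[Section 2]{MZ}.

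\begin{lemma}\label{basic}
Let $H,K$ be subgroups of a profinite group $G$.
\begin{enumerate}[\rm(i)]
\item $\pr(H,K)=\int_H|K:C_K(x)|^{-1}\,d\mu_H(x)$, where $1/\infty=0$.
\item The set $\{x\in H\mid |K:C_K(x)|\le n\}$ is closed for every $n$.
\item If $N$ is normal in $G$, then $\pr(HN/N,KN/N)\ge\pr(H,K)$.
\end{enumerate}
\end{lemma}

We also need some standard group theory (see \cite{Isaacs}). Sylow subgroups of a profinite group map onto Sylow subgroups of its quotients, and meet its normal subgroups in Sylow subgroups. If $A$ is a finite group of coprime automorphisms of $G$, then the $A$-invariant open normal subgroups $N$ form a base of neighbourhoods of $1$, and $C_{G/N}(A)=C_G(A)N/N$ for each of them.

We write $U^{(i)}$ and $\gamma_i(U)$ for the terms of the derived and lower central series of $U$, and $[B,{}_nU]$ for $[B,U,\dots,U]$ with $n$ copies of $U$.

\begin{lemma}\label{nilp}
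Let $U$ be a finite nilpotent group.
\begin{enumerate}[\rm(i)]
\item A maximal abelian normal subgroup of $U$ is its own centralizer.
\item If $B$ is normal in $U$, then $[B,\gamma_n(U)]\le[B,{}_nU]$ for $n\ge1$.
\item $U^{(i)}\le\gamma_{2^i}(U)$ for $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{HH}
Let $P$ be a Sylow $p$-subgroup of a finite $p$-soluble group $G$. Then every $p'$-subgroup of $C_G(P)$ lies in $O_{p'}(G)$.
\end{lemma}
\begin{proof}
We may assume that $O_{p'}(G)=1$. By the Hall--Higman lemma, $C_G(P)\le C_G(O_p(G))\le O_p(G)$.
\end{proof}

\section{Theorem \ref{main1}}

The proof below compares elements whose conjugacy classes have the same size, an idea that goes back to B.~H.~Neumann \cite{BHN}.

\begin{proposition}\label{open}
Let $H,K$ be subgroups of a profinite group $G$. Then $\pr(H,K)>0$ if and only if $[H\cap N,K\cap N]=1$ for some open normal subgroup $N$ of $G$.
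\end{proposition}
\begin{proof}
If $N$ exists, then $\pr(H,K)\ge|G:N|^{-2}$.

Assume that $\pr(H,K)>0$. By Lemma \ref{basic} there is a positive integer $n$ such that the Borel set $\{x\in H\mid|K:C_K(x)|=n\}$ has positive measure. Let $Y$ be a compact subset of this set with $\mu_H(Y)>0$.

For $a\in Y$ there are only $n$ commutators $[a,y]$ with $y\in K$. Choose an open normal subgroup $N_a$ of $G$ containing none of the nontrivial ones. If $x\in Y\cap aN_a$ and $y\in C_K(x)$, then $[a,y]\in N_a$, and so $y\in C_K(a)$. Hence $C_K(x)\le C_K(a)$. As both subgroups have index $n$ in $K$, they are equal.

Finitely many of the cosets $aN_a$ cover $Y$, so $\mu_H(Y\cap aN_a)>0$ for some $a\in Y$. Put $K_0=C_K(a)$ and $H_0=C_H(K_0)$. The subgroup $K_0$ is open in $K$. The subgroup $H_0$ contains $Y\cap aN_a$, so it has positive measure and is open in $H$. It remains to choose an open normal subgroup $N$ of $G$ with $H\cap N\le H_0$ and $K\cap N\le K_0$.
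\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (i) is a case of Proposition \ref{open}. If $N$ is as in (i), then $(P\cap N)\times(Q\cap N)$ is a pronilpotent Hall $\{p,q\}$-subgroup of $N$.

Conversely, let $U$ be an open subgroup with a pronilpotent Hall $\{p,q\}$-subgroup $P_0\times Q_0$. Choose a Sylow $p$-subgroup $P\ge P_0$ and a Sylow $q$-subgroup $Q\ge Q_0$ of $G$. Then $P_0=P\cap U$ and $Q_0=Q\cap U$ are open in $P$ and $Q$, and $\pr(P,Q)>0$ by \eqref{trivial}.
\end{proof}

\begin{example}\label{odd}
{\rm Let $p,q$ be distinct odd primes and let $r\equiv1\pmod{pq}$ be a prime. A cyclic subgroup of order $(r-1)/2$ in $S=\PSL(2,r)$ contains a Sylow $p$-subgroup and a Sylow $q$-subgroup of $S$, both nontrivial. So an infinite Cartesian power $G$ of $S$ has Sylow subgroups with $\pr(P,Q)=1$, although $G$ is neither virtually pro-$p$-soluble nor virtually pro-$q$-soluble.}
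\end{example}

\section{Theorem \ref{main2}}

Until the proof of Theorem \ref{main2}, the letters $H$ and $K$ denote nilpotent subgroups of coprime orders of a finite group. Random elements are chosen uniformly and independently unless stated otherwise, and $\E$ denotes expectation. For a tuple $\x=(x_1,\dots,x_t)$ and a subgroup $M$ we write $C_M(\x)=\bigcap_iC_M(x_i)$. Put
\[\ell(H,K)=\frac1{|H|}\sum_{x\in H}\log|K:C_K(x)|.\]
If $M\le K$, then $|M:C_M(x)|\le|K:C_K(x)|$ for all $x$, so $\ell(H,M)\le\ell(H,K)$. Also $C_K(x)\ge C_K(h)\cap C_K(h^{-1}x)$, and averaging over $h\in H$ gives
\begin{equation}\label{max}
\log|M:C_M(x)|\le2\ell(H,K)\qquad\text{for all }x\in H\text{ and }M\le K.
\end{equation}

The plan is as follows. We first show that a random element of $H$ halves, on a logarithmic scale, the part of an abelian subgroup of $K$ that fails to centralize $H$. We then find a large subgroup of $K$ with small derived length modulo $C_K(H)$, and deal with its derived series one term at a time. Coprimality is used only in the first two lemmas.

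\begin{lemma}\label{kernel}
Let $R$ be a normal subgroup of $H$ that centralizes $K$. Then $R$ is normal in $\langle H,K\rangle$, and elements $x\in H$, $y\in K$ commute if and only if they commute modulo $R$. The same holds with $H$ and $K$ interchanged.
\end{lemma}
\begin{proof}
Normality is clear. If $c=[x,y]\in R$, then $c$ commutes with $y$, so $c^{|y|}=[x,y^{|y|}]=1$. Since $c\in H$, we get $c=1$.
\end{proof}

\begin{lemma}\label{triple}
Let $B\le K$ be abelian and let $x,z\in H$ commute. Then the images of $C_B(x)$ and $C_B(zx)$ in $B/C_B(z)$ intersect trivially.
\end{lemma}
\begin{proof}
Let $u\in C_B(x)$ and $v\in C_B(z)$ be such that $uv\in C_B(zx)$. We must show that $u\in C_B(z)$. The subgroups $\langle u,z\rangle$ and $\langle v,x\rangle$ commute elementwise. Therefore
\[1=[uv,zx]=[u,z][v,x].\]
Thus $c=[u,z]$ belongs to $\langle v,x\rangle$, and so commutes with both $u$ and $z$. It follows that $c^{|u|}=c^{|z|}=1$, whence $c=1$.
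\end{proof}

When $B$ is a completely reducible $H$-module, the next inequality is a case of the bounds for the average dimension of a fixed point space in \cite{IKMM,GM}. Here $H$ need not normalize $B$.

\begin{lemma}\label{half}
Let $B$ be a subgroup of $K$ with $[B',H]=1$. Then, for random $x\in H$,
\[\E\log|C_B(x):C_B(H)|\le\tfrac12\log|B:C_B(H)|.\]
Consequently $\log|B:C_B(H)|\le2\ell(H,B)$, and a random $t$-tuple $\x$ of elements of $H$ satisfies
\[\E\log|C_B(\x):C_B(H)|\le2^{1-t}\ell(H,B).\]
\end{lemma}
\begin{proof}
By Lemma \ref{kernel}, factoring out $B'$ in $\langle H,B\rangle$ changes none of these indices. So assume that $B$ is abelian, and use induction on $|H|$, the case $H=1$ being trivial. Choose $1\ne z\in Z(H)$ and put $D=C_B(z)$. By Lemma \ref{triple},
\[|C_B(x):C_D(x)|\,|C_B(zx):C_D(zx)|\le|B:D|\]
for all $x\in H$. Since $zx$ is uniformly distributed along with $x$,
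\[\E\log|C_B(x):C_D(x)|\le\tfrac12\log|B:D|.\]
By Lemma \ref{kernel} we may apply the induction hypothesis to the images of $H$ and $D$ in $\langle H,D\rangle/\langle z\rangle$. As $C_D(H)=C_B(H)$, this gives
\[\E\log|C_D(x):C_B(H)|\le\tfrac12\log|D:C_B(H)|.\]
Adding the last two inequalities proves the first assertion.

The second assertion is a restatement of the first. For the third, apply the first successively to the subgroups $C_B(x_1,\dots,x_i)$, all of which contain $C_B(H)$, and then use the second.
\end{proof}

\begin{hypothesis}\label{hyp}
The real number $f$ and the integer $k\ge2$ satisfy $\ell(H,K)\le f$ and $8f\le2^k$.
\end{hypothesis}

The logarithm of an index is either $0$ or at least $1$. So under Hypothesis \ref{hyp}, Lemma \ref{half} shows that for every $B\le K$ with $[B',H]=1$ and a random $k$-tuple $\x$ of elements of $H$,
\begin{equation}\label{exact}
C_B(\x)=C_B(H)\quad\text{with probability at least }3/4.
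\end{equation}

The extremal choice in the next proof is in the spirit of the measuring argument of Chermak and Delgado \cite{CD}.

\begin{lemma}\label{derived}
Under Hypothesis \ref{hyp} there is a subgroup $U\le K$ such that $\log|K:U|\le2kf$ and $[U^{(k-1)},H]=1$.
\end{lemma}
\begin{proof}
Let $\x$ be a random $k$-tuple of elements of $H$. For $M\le K$ put $\Phi(M)=\E\log|M:C_M(\x)|$, so that $0\le\Phi(M)\le kf$. Choose $U\le K$ for which $2\Phi(U)+\log|K:U|$ is minimal. Comparison with $K$ gives $\log|K:U|\le2kf$.

We claim that a subgroup $M\le U$ which contains $C_U(\x)$ with probability greater than $1/2$ must equal $U$. Indeed, the difference
\[\log|U:C_U(\x)|-\log|M:C_M(\x)|\]
is always nonnegative, and it equals $\log|U:M|$ when $C_U(\x)\le M$. If $M\ne U$, it follows that $2\Phi(U)-2\Phi(M)>\log|U:M|$, contrary to the choice of $U$.

Let $R$ be the largest normal subgroup of $U$ that centralizes $H$, and let $B/R$ be a maximal abelian normal subgroup of $U/R$. Then $[B',H]=1$. By \eqref{exact}, with probability at least $3/4$ we have
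\[C_B(H)=B\cap C_U(\x),\]
and in that case $C_U(\x)$ normalizes $C_B(H)$. The claim, applied to $M=N_U(C_B(H))$, shows that $C_B(H)$ is normal in $U$. Hence $C_B(H)=R$.

Put $n=2^{k-2}$. Lemma \ref{half} now gives $\log|B:R|\le2f\le n$. Since $U$ is nilpotent, it follows that $[B,{}_nU]\le R$. By Lemma \ref{nilp}, the subgroup $\gamma_n(U)$ centralizes $B/R$, and so $U^{(k-2)}\le\gamma_n(U)\le B$. Therefore $U^{(k-1)}\le R$.
\end{proof}

We can now bound the index of $C_K(H)$ in terms of the sizes of the $K$-conjugacy classes of elements of $H$.

\begin{proposition}\label{onesided}
Under Hypothesis \ref{hyp} we have
\[\log|K:C_K(H)|\le2k^2f.\]
\end{proposition}
\begin{proof}
Suppose that $M\le K$ and $[M^{(j)},H]=1$, where $j\ge1$. Put $B=M^{(j-1)}$. By \eqref{exact} there is a $k$-tuple $\x$ of elements of $H$ with $C_B(\x)=C_B(H)$. The subgroup $M_1=C_M(\x)$ satisfies $\log|M:M_1|\le2kf$ by \eqref{max}, and $M_1^{(j-1)}\le C_B(\x)$ centralizes $H$.

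Start from the subgroup $U$ of Lemma \ref{derived} and perform this step $k-1$ times. We reach a subgroup of $C_K(H)$ whose index in $K$ has logarithm at most $2kf+(k-1)\cdot2kf$.
\end{proof}

If we are also allowed to shrink $H$, each step becomes cheaper.

\begin{proposition}\label{twosided}
Under Hypothesis \ref{hyp} there are subgroups $H_0\le H$ and $K_0\le K$ such that $[H_0,K_0]=1$ and
\[\log|H:H_0|+\log|K:K_0|\le4kf\log(8k).\]
\end{proposition}
\begin{proof}
Put $t=2+\lceil2\log k\rceil$ and $\phi=f/k^2$, so that $2^{2-t}f\le\phi$. Suppose that $X\le H$ and $M\le K$ satisfy $[M^{(j)},X]=1$, where $j\ge1$. We will find $X_1\le X$ and $M_1\le M$ with
\begin{equation}\label{step}
[M_1^{(j-1)},X_1]=1,\qquad\log|X:X_1|+\log|M:M_1|\le2f(t+2).
\end{equation}

Let $B=M^{(j-1)}$. By \eqref{max} we have $\ell(X,B)\le2f$. So Lemma \ref{half} provides $x_1,\dots,x_t\in X$ such that $B_1=C_B(x_1,\dots,x_t)$ satisfies $|B_1:C_B(X)|\le2^\phi$.

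For $y\in B_1$ the subgroup $C_X(y)$ depends only on the coset $yC_B(X)$. Hence there are at most $2^\phi$ such subgroups, and those of index greater than $2^\phi$ cannot cover $X$. Choose $x_0\in X$ lying in none of the latter, and put $B_2=C_{B_1}(x_0)$. Every $y\in B_2$ has $x_0\in C_X(y)$, and therefore $|X:C_X(y)|\le2^\phi$. Thus $\ell(B_2,X)\le\phi$.

Apply Proposition \ref{onesided} with $B_2,X,\phi$ in place of $H,K,f$, and with the same $k$. It shows that $X_1=C_X(B_2)$ satisfies
\[\log|X:X_1|\le2k^2\phi=2f.\]
Let $M_1=C_M(x_0,x_1,\dots,x_t)$. Then $\log|M:M_1|\le2f(t+1)$ by \eqref{max}, and $M_1^{(j-1)}\le B\cap M_1=B_2$. This proves \eqref{step}.

Start from $X=H$ and $M=U$, where $U$ is as in Lemma \ref{derived}, and apply \eqref{step} $k-1$ times. We obtain commuting subgroups $H_0,K_0$ for which $\log|H:H_0|+\log|K:K_0|$ is at most
\[2kf+(k-1)\cdot2f(t+2)\le2kf(t+3)\le4kf\log(8k).\qedhere\]
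\end{proof}

The remaining step, from $\pr(H,K)$ to $\ell$, is an instance of dependent random choice (see \cite{FS}).

\begin{proof}[Proof of Theorem \ref{main2}]
Recall that $\pr(H,K)\ge\ep$, and put $\lambda=\log(1/\ep)$, so that $16\lambda\le2^k$. First assume that the ambient group is finite.

Choose $(x,y)$ uniformly from the set $C$ of commuting pairs in $H\times K$. Then
\[\E\,|K:C_K(x)|=\frac1{|C|}\sum_{h\in H}|C_K(h)|\,|K:C_K(h)|=\frac{|H||K|}{|C|}\le\frac1\ep.\]
By concavity of the logarithm, $\E\log|K:C_K(x)|\le\lambda$. Symmetrically, $\E\log|H:C_H(y)|\le\lambda$. Given $y$, the element $x$ is uniformly distributed in $C_H(y)$. So, writing $a(y)=\log|H:C_H(y)|$ and $f(y)=\ell(C_H(y),K)$, we have
\[\E\,a(y)\le\lambda\qquad\text{and}\qquad\E f(y)\le\lambda.\]

Fix $y$ with $a(y)+f(y)\le2\lambda$. Then $8f(y)\le2^k$, and Proposition \ref{twosided} applies to $C_H(y)$ and $K$. It yields commuting subgroups $H_0\le C_H(y)$ and $K_0\le K$ with
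\[\log|H:H_0|+\log|K:K_0|\le a(y)+4kf(y)\log(8k)\le8k\lambda\log(8k).\]

If one of the subgroups is abelian, we may assume that it is $K$. Fix instead $y$ with $a(y)+2f(y)\le3\lambda$, and take $H_0=C_H(y)$ and $K_0=C_K(H_0)$. By Lemma \ref{half} we have $\log|K:K_0|\le2f(y)$, so $|H:H_0|\,|K:K_0|\le\ep^{-3}$.

Now let the ambient group $G$ be profinite, and let $b$ be the bound to be proved. For an open normal subgroup $N$ of $G$, let $\Omega_N$ be the set of pairs of commuting subgroups of $HN/N$ and $KN/N$ whose indices have product at most $b$. This finite set is nonempty by Lemma \ref{basic}(iii) and the finite case. Taking images maps $\Omega_{N_1}$ to $\Omega_N$ whenever $N_1\le N$, so the inverse limit of the sets $\Omega_N$ is nonempty. A point of it determines subgroups $H_0\le H$ and $K_0\le K$ whose images in every $G/N$ form a pair in $\Omega_N$. Hence $[H_0,K_0]=1$ and $|H:H_0|\,|K:K_0|\le b$.
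\end{proof}

\begin{example}\label{lower}
{\rm Let $P$ be a Sylow $2$-subgroup and $Q$ the Sylow $3$-subgroup of the direct product of $m$ copies of $\Sym(3)$. Then $\ep=\pr(P,Q)=(2/3)^m$. If $P_0\le P$ projects nontrivially to exactly $s$ factors, then $|P:P_0|\ge2^{m-s}$ and $|Q:C_Q(P_0)|=3^s$. So any commuting subgroups $P_0\le P$ and $Q_0\le Q$ satisfy
\[|P:P_0|\,|Q:Q_0|\ge2^m=\ep^{-c},\qquad\text{where }c=1/\log(3/2)>1.7.\]}
\end{example}

\section{The case of finite simple groups}\label{simple}

In this section $S$ is a nonabelian finite simple group. Every group of coprime automorphisms of $S$ is cyclic. If $\al$ is a coprime automorphism of order $e>1$, then $S=X(r^e)$ is of Lie type, $\al$ is a field automorphism, and $C_S(\al)=X(r)$ is of the same type (see \cite{GLS3} and \cite[Section 3]{DGMS}). The order of $S$ is even, and it is divisible by $3$ unless $S$ is a Suzuki group.

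The following is \cite[Corollary 3.2, Lemma 3.3 and Theorem 3.5]{DGMS}. For $\al=1$ it is a consequence of \cite[Theorem 2.2]{BFMMNSST}.

\begin{theorem}\label{quoted}
Let $\al$ be a coprime automorphism of $S$, possibly trivial. Let $L$ be a Sylow $2$-subgroup of $C_S(\al)$ and $p$ an odd prime.
\begin{enumerate}[\rm(i)]
\item If $p$ divides $|S|$, then $L$ centralizes no Sylow $p$-subgroup of $S$.
\item If $p$ divides $|C_S(\al)|$, then $L$ centralizes no Sylow $p$-subgroup of $C_S(\al)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{primes}
An odd prime $p$ is admissible if and only if $p$ divides $|C_S(\al)|$ for every simple group $S$ of order divisible by $p$ and every coprime automorphism $\al$ of $S$.
\end{lemma}
\begin{proof}
Assume that $p$ is admissible and divides $|S|$. We may suppose that $e=|\al|>1$, so that $S=X(r^e)$ and $C_S(\al)=X(r)$, and that $p$ does not divide $r$.

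By the order formulae \cite{GLS3}, the prime divisors of $|X(t)|$ other than the characteristic are those of the cyclotomic values $\Phi_m(t)$, where $m$ runs over a set depending only on the type $X$. A prime $p$ not dividing $t$ divides $\Phi_m(t)$ exactly when $m$ is the order of $t$ modulo $p$ multiplied by a power of $p$. So it suffices to show that $r$ and $r^e$ have the same order modulo $p$.

If $S$ is not a Suzuki group, then $e$ is prime to $6$, hence to $p-1$, and we are done. Let $S=\Sz(t)$, where $t=r^e$ is an odd power of $2$. Since $|S|=t^2(t-1)(t^2+1)$, the order of $t$ modulo $p$ is $1$ or $4$. The order of $2$ modulo $p$ has the same $2$-part and divides $p-1$, so it is $3^j$ or $4\cdot3^j$ for some $j\ge0$. Admissibility forces $j=0$. Thus $p=5$, and both $r$ and $r^e$ have order $4$ modulo $p$.

Now assume that $p$ is not admissible. Suppose first that $p-1$ has a prime divisor $e\ge5$. By Dirichlet's theorem there is a prime $r\equiv2\pmod e$ of order $e$ modulo $p$. The order of $S=\PSL(2,r^e)$ is divisible by $p$. It is prime to $e$, because $r^e(r^{2e}-1)\equiv6\pmod e$. So a field automorphism of order $e$ is coprime, and its centralizer $\PSL(2,r)$ has order prime to $p$.

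Otherwise the order of $2$ modulo $p$ is $3^j$ or $4\cdot3^j$ with $j\ge1$, and in particular $p\ne5$. Then $t=2^{3^j}$ has order $1$ or $4$ modulo $p$, so $p$ divides the order of $S=\Sz(t)$. A field automorphism of order $3^j$ is coprime, and its centralizer $\Sz(2)$ has order $20$.
\end{proof}

\section{Theorems \ref{main3} and \ref{main4}}

Proposition \ref{open} reduces both theorems to a statement about subgroups that commute elementwise. The passage to a simple factor in its proof is the one used in \cite[Lemma 4.1]{DGMS}.

\begin{lemma}\label{finite}
Let a finite group $A$ act coprimely on a finite group $G$, let $L$ be a Sylow $2$-subgroup of $C_G(A)$, and let $p$ be an odd prime. Assume that $[L,P]=1$, where either
\begin{enumerate}[\rm(a)]
\item $P$ is a Sylow $p$-subgroup of $G$, or
\item $P$ is a Sylow $p$-subgroup of $C_G(A)$ and $p$ is admissible.
\end{enumerate}
Then $G$ is $p$-soluble.
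\end{lemma}
\begin{proof}
Suppose not. Then there are $A$-invariant normal subgroups $W\le U$ of $G$ such that $V=U/W$ is a direct product of nonabelian simple groups of order divisible by $p$. The subgroup $C_U(A)$ is normal in $C_G(A)$ and maps onto $C_V(A)$. So $L\cap U$ maps onto a Sylow $2$-subgroup of $C_V(A)$. Likewise $P\cap U$ maps onto a Sylow $p$-subgroup of $V$ in case (a), and of $C_V(A)$ in case (b).

Let $S$ be a simple factor of $V$. Its stabilizer $B$ in $A$ induces on $S$ a cyclic group $\langle\al\rangle$ of coprime automorphisms. The projection of $V$ onto $S$ maps $C_V(A)$ onto $C_S(\al)$. Indeed, the $S$-component of an $A$-fixed element is fixed by $B$. Conversely, $s\in C_S(\al)$ is the $S$-component of the $A$-fixed element $\prod_as^a$, where $a$ runs over a right transversal of $B$ in $A$.

Projecting, we find a Sylow $2$-subgroup of $C_S(\al)$ that centralizes a Sylow $p$-subgroup of $S$ in case (a), and of $C_S(\al)$ in case (b). In case (b) the prime $p$ divides $|C_S(\al)|$ by Lemma \ref{primes}. Both cases contradict Theorem \ref{quoted}.
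\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Proposition \ref{open} there is an open normal subgroup $N$ of $G$ with $[L\cap N,P\cap N]=1$. Since $A$ is finite, we may take $N$ to be $A$-invariant. Note that $L\cap N$ is a Sylow $2$-subgroup of $C_N(A)$ and $P\cap N$ is a Sylow $p$-subgroup of $N$.

Let $M$ be an $A$-invariant open normal subgroup of $N$. By Lemma \ref{finite}(a) the group $N/M$ is $p$-soluble, and by Lemma \ref{HH} the image of $L\cap N$ lies in $O_{p'}(N/M)$. As $M$ is arbitrary, $N$ is pro-$p$-soluble and the normal closure of $L\cap N$ in $N$ is a pro-$p'$ group. Thus $L\cap N\le O_{p'}(N)$, which means that the image of $C_N(A)$ in $N/O_{p'}(N)$ has odd order.
\end{proof}

Corollary \ref{cor1} is the case $A=1$ of Theorem \ref{main3}, combined with the Odd Order Theorem \cite{FT}.

\begin{proof}[Proof of Theorem \ref{main4}]
Let $p$ be admissible and let $G,A,L,P$ be as in (i). As above, there is an $A$-invariant open normal subgroup $N$ such that the Sylow subgroups $L\cap N$ and $P\cap N$ of $C_N(A)$ commute. Lemma \ref{finite}(b), applied to the quotients of $N$ by its $A$-invariant open normal subgroups, shows that $N$ is pro-$p$-soluble.

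If $p$ is not admissible, Lemma \ref{primes} provides a simple group $S$ of order divisible by $p$ and a coprime automorphism $\al$ such that $C_S(\al)$ is a $p'$-group. Let $A=\langle\al\rangle$ act coordinatewise on an infinite Cartesian power $G$ of $S$. The Sylow $p$-subgroup $P$ of $C_G(A)$ is trivial, so $\pr(L,P)=1$. Every open subgroup of $G$ contains a copy of $S$, and hence is not pro-$p$-soluble. Therefore (i) fails.
\end{proof}

\end{document}
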